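# Stabilization of smooth h-cobordisms is a transverse pullback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodwillie, Igusa, Malkiewich and Merling proved that the space of smooth equivariant $h$-cobordisms is a simplicial functor on compact $G$-manifolds with corners and their embeddings. We give a short proof. We write stabilization as pullback along the smooth map $(y,s)\mapsto(p(y),s+q(y))$, where $p$ and $q$ are the projection and squared radius of a tubular neighbourhood. The smooth structure then comes from transversality, and stabilizations compose strictly.

## 1. Introduction

Let $G$ be a compact Lie group. Let $\mathcal M$ be the simplicial category of compact smooth $G$-manifolds with corners. A $k$-simplex of its morphism space $\mathrm{Emb}(M,M')$ is a smooth map $\Delta^k\times M\to M'$ that is an equivariant embedding for each parameter value. Embeddings may have any codimension and may meet $\partial M'$.

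Let $H(M)$ be the space of smooth equivariant $h$-cobordisms on $M$. An embedding with a tubular neighbourhood induces a homotopy class of *stabilization* maps $H(M)\to H(M')$: multiply by the normal disc, bend into a U, and extend trivially. The definitions are recalled in §2 and §6.

**Theorem A.** *There are a simplicial functor $\mathbf H:\mathcal M\to\mathrm{sSet}$ and zigzags of weak equivalences $\mathbf H(M)\simeq H(M)$, under which each isotopy class of embeddings induces the homotopy class of its stabilization map.*

Let $V_1\subset V_2\subset\cdots$ be finite-dimensional representations exhausting a complete $G$-universe $\mathcal U$. Let $D_n\subset V_n$ be the disc of radius $n$, and put $\mathbf H^{\mathcal U}(M)=\operatorname{colim}_n\mathbf H(M\times D_n)$.

**Theorem B.** *There are a simplicial functor $\mathbf H^{\rm st}$ on all $G$-spaces and a natural weak equivalence $\mathbf H^{\mathcal U}\to\mathbf H^{\rm st}|_{\mathcal M}$.*

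### Previous results

Hatcher [Ha] and Waldhausen [Wa] sketched functors to the homotopy category. Igusa [Ig] treated the stabilization along $M\to M\times I$ in detail. For trivial $G$, Pieper [Pi] made smooth pseudoisotopy spaces coherently functorial by an obstruction theory.

For finite $G$, Theorems A and B are due to Goodwillie, Igusa, Malkiewich and Merling [GIMM, Theorems 1.1 and 1.2]. Theirs is the simplest complete proof I know, and their recent sequel [GIMM2] builds on it.

### What is new

The contribution is the proof. That it applies to compact Lie groups is a by-product.

In [GIMM] an $h$-cobordism is equipped with a map to $M\times I$. It is stabilized by pulling back along
$$(v,s)\longmapsto\big(p(v),\sqrt{s^2+|v|^2}\,\big),$$
where $v$ is a normal vector and $s$ is the distance from the top. This map is singular on the zero section, and the technical core of [GIMM] deals with that singularity. We use $s+|v|^2$ instead, and recover the usual stabilization by a straight-line homotopy. The two proofs compare as follows.

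| Step | [GIMM] | This paper |
|---|---|---|
| Smooth structure | mirror structures, even functions, charts at the cone locus | transversality |
| Iterated stabilization | a homeomorphism, shown to be smooth case by case | an equality |
| Composable tubular neighbourhoods | round bundles and their linearization | pairs $(p,q)$ |
| Contractibility of choices | smooth extension from $\partial\Delta^k$, with corners | existence and uniqueness up to concordance |
| Passage to $\mathcal M$ | straightening a left fibration of Segal spaces | a bar construction |
| Stable extension | an intermediate category built from linear isometries | the same bar construction |

No result of [GIMM] is used, but I borrow several ideas. Our markings are their encasing functions without the mirror condition. The fibre product description of stabilization, and the addition of squared radii under composition, also appear there. The pairs $(p,q)$ are modelled on Thom–Mather control data [Mat]. Adding a quadratic form is the classical way to stabilize functions; see for example [Ig, Kr]. Lemma 1(a) is a variant of the relative surjectivity criterion of Madsen and Weiss [MW].

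## 2. Definitions and standard tools

All maps, subsets, homotopies, metrics and vector fields are equivariant or invariant. The group acts trivially on $I=[0,1]$ and on parameter manifolds $P$. An *equivalence* of $G$-spaces is a $G$-homotopy equivalence.

### Cobordisms

For $M\in\mathcal M$ put
$$\dot M=M\setminus\partial M,\qquad L=M\times\{1\}\cup\partial M\times I,\qquad X=(M\times I)\setminus L=\dot M\times[0,1).$$
Primes denote the same objects for $M'$. The coordinate $s\in I$ is $0$ at the top and $1$ at the bottom. (The coordinate in [GIMM] is $-s$.)

A *cobordism on $M$* is a compact $G$-manifold with corners $W$, with a copy of $L$ in $W$ and the germ along $L$ of a smooth identification of $W$ with $M\times I$. We require $\dot W=W\setminus L$ to be a manifold with boundary and no corners. Its boundary is denoted $\dot N$, and the closure $N$ of $\dot N$ is the *top*. We call $W$ an *$h$-cobordism* if $M\times\{1\}\to W$ and $N\to W$ are equivalences.

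A *family* over a manifold with corners $P$ is a smooth bundle $E\to P$ of cobordisms, with the germ along $P\times L$ of an identification with $P\times M\times I$ over $P$. To obtain a set of families, we require the underlying set of $E$ to be a subset of $P\times\Omega$, for a fixed large set $\Omega$ of names. The set $\Omega$ carries no topology or action.

The $k$-simplices of $H(M)$ are the families of $h$-cobordisms over $\Delta^k$. This is the definition in [GIMM, §4.2]. We take $\Omega=M\times I\times\mathbb R$. The renaming argument in Proposition 2 shows that enlarging $\Omega$ does not change the homotopy type.

### Standard facts

**(S1) Inward flows.** Partitions of unity and averaging give an inward-pointing vector field $\xi$ on $M$. Its flow $\psi_t$ embeds $M$ in $\dot M$ for $t>0$. The flow of $\xi-s\,\partial_s$ gives a topological collar of $L$ in $M\times I$. In particular, $\dot M\subset M$, $\dot W\subset W$ and $\dot N\subset N$ are equivalences.

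**(S2) Ehresmann's theorem.** A proper map $E\to P$ that is a smooth product projection locally on $E$ is an equivariantly locally trivial bundle. The trivializations can be chosen to respect a given one near $P\times L$. (Integrate invariant lifts of the coordinate fields that are tangent to the faces of the fibres and standard near $P\times L$.) Thus the fibres of a family over $I$ are isomorphic cobordisms.

**(S3) Equivariant differential topology** [Br, VI.2 and VI.4]. A closed invariant submanifold of a manifold, both without boundary, has an invariant tubular neighbourhood. A compact $G$-manifold embeds in a representation. A continuous map from a manifold, possibly with boundary, to a manifold without boundary is homotopic to a smooth map, relative to any closed set near which it is already smooth.

**(S4) Detecting equivalences.** Smooth $G$-manifolds have the homotopy type of $G$-CW complexes [Il]. So a map between them is an equivalence if it is a weak equivalence on all fixed sets. A map is a weak equivalence if it is so over two open sets covering the target and over their intersection [May, §10.7].

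### Sheaves

Each of our spaces has the form $[k]\mapsto\mathcal A(\Delta^k)$ for a sheaf of sets $\mathcal A$ on manifolds with corners. We use the same name for the space and the sheaf. A *concordance* is an element of $\mathcal A(P\times I)$. Concordances that are natural in $P$ give simplicial homotopies, by restriction to the graphs of the simplicial maps $\Delta^k\to\Delta^1$.

**Lemma 1.** *A map of sheaves $\pi:\mathcal A\to\mathcal B$ is a weak equivalence if one of the following holds for all open subsets $P$ of Euclidean spaces and all $b\in\mathcal B(P)$.*

*(a) Given a compact set $C\subset P$ and a lift $a$ of $b$ near $C$, there are $a'\in\mathcal A(P)$ equal to $a$ near $C$, and a concordance from $b$ to $\pi a'$ that is constant near $C$.*

*(b) The element $b$ has a lift, and any two lifts are concordant through lifts of $b$.*

*Proof.* (a) Let $\Lambda_0\subset\Lambda$ be finite ordered simplicial complexes, with compatible maps $a:\Lambda_0\to\mathcal A$ and $b:\Lambda\to\mathcal B$. By simplicial approximation, it suffices to deform every such square to one that has a diagonal lift.

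Realize $\Lambda$ in $\mathbb R^n$ with the basis vectors as its vertices. Put $\delta=1/(2n)$, and let $\beta\ge0$ be a smooth function vanishing exactly on $(-\infty,\delta]$. Define
$$P(\Lambda)=\{x\in\mathbb R^n:\max_i x_i>\delta,\ \{i:x_i\ge\delta\}\in\Lambda\},\qquad \sigma(x)_i=\frac{\beta(x_i)}{\sum_j\beta(x_j)}.$$
Then $P(\Lambda)$ is an open neighbourhood of $|\Lambda|$. It is covered by the open sets $P(S)$, for $S$ a simplex of $\Lambda$. We have $P(S)\cap P(T)=P(S\cap T)$, and $\sigma$ maps $P(S)$ smoothly to $|S|$.

The pullbacks of the simplices of $b$ therefore glue to an element $\sigma^*b\in\mathcal B(P(\Lambda))$. In the same way we get a lift $\sigma^*a$ of it over $P(\Lambda_0)$. The straight-line homotopy from the identity to $\sigma$ preserves every simplex, so it deforms $(a,b)$ to the restriction of $(\sigma^*a,\sigma^*b)$. Now apply the hypothesis with $P=P(\Lambda)$ and $C=|\Lambda_0|$.

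(b) We verify (a). Let $a$ be a lift over an open set $P_0\supset C$. Choose a lift $a_1$ over $P$, and a concordance of lifts $a_u$ from $a$ to $a_1$ over $P_0$. Choose a smooth $\chi:P\to I$ that is $0$ near $C$ and $1$ outside a compact subset of $P_0$. Let $a'$ be $a_{\chi(z)}$ at $z\in P_0$, and $a_1$ elsewhere. ∎

## 3. Marked cobordisms and their pullbacks

A *marking* of a cobordism $W$ is a smooth map $\rho=(r,g):W\to M\times I$ such that

- $\rho$ is the given identification near $L$, and $\rho(\dot W)\subset X$;
- $g^{-1}(0)=N$, and $dg\ne0$ along $N$.

Since $W$ is compact, $\rho$ is a diffeomorphism over the complement of some compact set $K\subset X$. We call $K$ a *support*. A marked cobordism is an $h$-cobordism if and only if $\rho:W\to M\times I$ and $\rho:N\to M\times\{0\}$ are equivalences.

A marking of a family is a smooth map $E\to M\times I$ that is standard near $P\times L$ and is a marking on each fibre.

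Call a marked cobordism *well named* if the name of each point $w$ has the form $(\rho(w),\ell)\in M\times I\times\mathbb R$, with $\ell=0$ when $w\in L$. Its underlying set is then described by the fibres $W_x\subset\mathbb R$ of $\rho$, for $x\in M\times I$. This convention only serves to turn canonical isomorphisms of pullbacks into equalities.

Let $F(M)$ be the sheaf of families of well named marked $h$-cobordisms.

**Proposition 2.** *The forgetful map $F(M)\to H(M)$ is a weak equivalence.*

*Proof.* Factor the map through the sheaf $\widetilde F(M)$ of marked families with arbitrary names.

*The map $F(M)\to\widetilde F(M)$ satisfies Lemma 1(a).* Given a marked family $E$ that is well named near $C$, rename the points of the remaining fibres so that they are well named too. This is possible because each fibre has cardinality at most $|\mathbb R|$. The required concordance is $E\times I$, with the old names at time $0$ and the new names at all other times.

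*The map $\widetilde F(M)\to H(M)$ satisfies Lemma 1(b).* Let $E\to P$ be a family and put $\dot E=E\setminus(P\times L)$. The conditions on $r$ and on $g$ are independent.

The conditions on $g$ are local, locally solvable and convex; convexity holds because the inward derivative of $g$ along the top is positive. So $g$ exists, by a partition of unity and averaging, and any two choices are joined by a straight line.

The map $r$ is a smooth map $\dot E\to\dot M$ that is standard near $P\times L$. By (S1), $P\times L$ has arbitrarily thin closed collars $R\subset E$, of width depending continuously on the point of $P$. The inclusion $\dot R=R\cap\dot E\subset\dot E$ is a cofibration, since the collar continues beyond $R$. It is also an equivalence, because $P\times L\to E$ is a map of bundles over $P$ that is an equivalence on each fibre. Hence $\dot R$ is a strong deformation retract of $\dot E$.

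It follows that the projection $\dot R\to\dot M$ extends continuously over $\dot E$, and that any two extensions are homotopic relative to $\dot R$. Any two choices of $r$ agree on a sufficiently thin $R$. Finally, make the homotopy stationary near its ends, and use (S3) to smooth the extension and the homotopy relative to a thinner collar and the ends. ∎

### Pullback

An *admissible map* from $M'$ to $M$ is a proper smooth map
$$\Phi:O\to X,\qquad\Phi(y,s)=(p(y),\phi(y,s)),$$
defined on an open set $O\subset X'$, such that

- $p$ is a submersion;
- wherever $\phi>0$, both $\Phi$ and its restriction to $\partial O=O\cap\{s=0\}$ are submersions.

A family of admissible maps is a proper smooth map over $P$, from an open subset of $P\times X'$ to $P\times X$, that is admissible on each fibre. We compose these as partially defined maps.

For a well named marked cobordism $W$ on $M$, define a set $\Phi^*W$ over $M'\times I$ by
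$$(\Phi^*W)_x=\begin{cases}W_{\Phi(x)}&x\in O,\\ \{0\}&x\notin O.\end{cases}\tag{1}$$
So it is the fibre product $O\times_X\dot W$ over $O$, and is trivial elsewhere. It carries the evident $G$-action.

**Lemma 3.** *The set $\Phi^*W$ is naturally a cobordism on $M'$, marked by its projection to $M'\times I$. The construction applies to families and commutes with change of parameters. We have $\mathrm{id}^*W=W$, and $\Psi^*\Phi^*W=(\Phi\Psi)^*W$ whenever $\Phi$, $\Psi$ and $\Phi\Psi$ are admissible.*

*Proof.* We claim that $\Phi$ and $\Phi|_{\partial O}$ are transverse to $\rho$. Where $\phi>0$ they are submersions. Suppose that $\Phi(y,s)=\rho(w)$ and $\phi(y,s)=0$. Since $\phi\ge0$, we have $\partial\phi/\partial y=0$ there, so the image of $\partial\Phi/\partial y$ is $T\dot M\times0$. Also $g(w)=0$, so $dg\neq0$ at $w$, and $d\rho$ supplies the remaining direction. This proves the claim.

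Locally extend $\dot W$ and $\rho$ a little across $\dot N$, with $\rho$ now valued in $\dot M\times\mathbb R$. On the added points $g<0$, so the fibre product $Z=O\times_X\dot W$ is unchanged. By transversality, $Z$ is a smooth manifold with boundary $\{s=0\}$, along which $ds\ne0$. Its smooth structure does not depend on the extension, because it is characterized as follows:

$(*)$ a map into $Z$ is smooth if and only if its components in $O$ and $\dot W$ are smooth.

Let $K$ be a support of $W$. Then $K'=\Phi^{-1}(K)$ is compact. The projection $Z\to O$ is proper, and is a diffeomorphism over $O\setminus K'$. Glue $Z$ to $(M'\times I)\setminus K'$ along this open set. The result has underlying set (1). It is separated and proper over $M'\times I$, since both properties are local on the target, so it is compact Hausdorff. Thus it is a marked cobordism with support $K'$.

In a family, $K$ can be chosen constant locally in $P$. The implicit function theorem with parameters shows that $Z\to P$ is locally a product projection. So the glued object is a family, by (S2).

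The remaining assertions hold for the underlying $G$-sets by (1). They hold for the smooth structures by $(*)$ over the domain of the composite. Away from the preimage of $K$, both sides project diffeomorphically to the trivial cobordism. ∎

## 4. Tubes

Let $e:M\to M'$ be an embedding with $e(\dot M)\subset\dot M'$. A *tube* for $e$ is an open neighbourhood $U\subset\dot M'$ of $e(\dot M)$, together with a proper smooth map
$$(p,q):U\to\dot M\times[0,1),$$
such that

- $p$ is a submersion, $pe=\mathrm{id}$ and $qe=0$;
- on each fibre $p^{-1}(m)$, the only critical point of $q$ is $e(m)$, and it is nondegenerate.

In a family of tubes, $U$ is open in $P\times\dot M'$, the map $U\to P\times\dot M\times[0,1)$ over $P$ is smooth and proper, and the two conditions hold on each fibre.

For example, let $U$ be the open unit disc bundle of a tubular neighbourhood $\nu$ of $e(\dot M)$, with $p$ the projection and $q(v)=|v|^2$. We call this a *linear* tube. One exists by (S3), since $e(\dot M)$ is closed in $\dot M'\setminus e(\partial M)$.

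A tube $\tau=(U,p,q)$ defines a map
$$\Phi_\tau(y,s)=(p(y),\,s+q(y))\quad\text{on}\quad O=\{(y,s):y\in U,\ s+q(y)<1\}.$$
This map is proper and a submersion. Its restriction to $\partial O=U$ is $(p,q)$, which is a submersion wherever $q>0$. So $\Phi_\tau$ is admissible.

Given also a tube $\tau'=(U',p',q')$ for $e':M'\to M''$, define
$$\tau'\tau=(U'',\ pp',\ q'+qp'),\qquad U''=\{z\in p'^{-1}(U):q'(z)+qp'(z)<1\}.$$
Substitution gives the identity on which the proof rests:
$$\Phi_{\tau'\tau}=\Phi_\tau\circ\Phi_{\tau'}.\tag{2}$$

We check that $\tau'\tau$ is a tube for $e'e$. Properness follows from (2). Let $z$ be a critical point of $q'+qp'$ on a fibre of $pp'$. Differentiating along the fibre of $p'$ shows that $z\in e'(\dot M')$. Differentiating within $e'(\dot M')$ then shows that $z\in e'e(\dot M)$. The Hessian there is the sum of two nonnegative forms whose common kernel is the tangent space of $e'e(\dot M)$. So it is positive definite on the fibre.

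By (2), composition is associative, with identity $(\dot M,\mathrm{id},0)$. We obtain a simplicial category $\mathcal T$, with the same objects as $\mathcal M$, whose morphisms are families of pairs $(e,\tau)$.

**Lemma 4.** *Let $P$ be open in a Euclidean space. Every family over $P$ of embeddings $M\to M'$ preserving interiors has a family of tubes. Any two such families of tubes are concordant, with the embeddings held fixed.*

*Proof.* Regard $A=P\times\dot M$ as a submanifold of $P\times\dot M'$. Call a smooth pair $(p,q)$, defined near $A$, a *local tube* if

- $p$ is a retraction onto $A$ over $P$;
- $q\ge0$ vanishes on $A$, and its Hessian is positive definite in the normal directions.

Every family of tubes is a local tube. Local tubes exist: take the projection and squared radius of a tubular neighbourhood of $A$, and replace the $P$-component of the projection by the coordinate in $P$.

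*Every local tube can be cut down to a tube.* Near $A$ the retraction $p$ is a submersion. The derivative of $q$ along its fibres is a section of $(\ker dp)^*$ that vanishes transversally on $A$. After shrinking the domain, we may assume that this section vanishes only on $A$. In particular $q>0$ off $A$.

Cover $A$ by the interiors of a locally finite family of compact sets $A_i\subset A$. Choose compact neighbourhoods $Q_i$ of the $A_i$ in the domain, and put $D=\bigcup_i(Q_i\cap p^{-1}A_i)$. This is a neighbourhood of $A$ on which $p$ is proper. So, locally over $A$, the function $q$ has a positive lower bound on the frontier of $D$. A partition of unity gives a smooth $c:A\to[1,\infty)$ with $cq\ge1$ on that frontier, where $cq$ means $(c\circ p)\,q$. Then
$$\big(D\cap\{cq<1\},\ p,\ cq\big)$$
is a family of tubes: its domain is open, and $(p,cq)$ maps it properly to $A\times[0,1)$. This proves existence.

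*Uniqueness.* Let $\tau_i=(U_i,p_i,q_i)$, for $i=0,1$, be two families of tubes. Fix a metric on $\dot M$. Near $A$, join $p_0$ to $p_1$ along short geodesics to obtain $p_u$, and put $q_u=(1-u)q_0+uq_1$. This is a local tube over $P\times I$. Cut it down as above.

The end of the resulting concordance at $u=i$ is given by $(p_i,c_iq_i)$, for some $c_i\ge1$, on an open subset of
$$U_i'=\{y\in U_i:c_iq_i<1\}$$
that contains $A$. This subset is also closed in $U_i'$, because it is proper over $A\times[0,1)$. The fibres of $U_i'\to A$ are connected: by properness $q_i$ attains a minimum on each component of a fibre, and it has only one critical point. So the subset is all of $U_i'$.

Finally, deforming $c_i$ linearly to $1$ gives a concordance from $(U_i',p_i,c_iq_i)$ to $\tau_i$. ∎

**Corollary 5.** *The forgetful map $\mathcal T(M,M')\to\mathrm{Emb}(M,M')$ is a weak equivalence.*

*Proof.* By Lemmas 1(b) and 4, it is a weak equivalence onto the space of embeddings that preserve interiors. Composition with the inward flow of $M'$ shows that the inclusion of this space in $\mathrm{Emb}(M,M')$ is a homotopy equivalence. ∎

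## 5. The functor

Put $\tau_*W=\Phi_\tau^*W$.

**Lemma 6.** *If $W$ is an $h$-cobordism, so is $\tau_*W$.*

*Proof.* By Lemmas 3 and 4 and (S2), we may assume that $\tau$ is linear. We must show that the marking $\rho'$ of $\tau_*W$ and its restriction to the top are equivalences. Both are homeomorphisms over the complement of the compact set $K'\subset O$. By (S4), it suffices to show that $\rho'$ is an equivalence over $O$ and over $\partial O$.

Eliminating $s=g(w)-|v|^2$ identifies the preimages of $O$ and $\partial O$ with subsets of the vector bundle $r^*\nu$ over $\dot W$:
$$Z=\{(w,v):|v|^2\le g(w)\},\qquad\partial Z=\{(w,v):|v|^2=g(w)\}.$$
The zero section $\dot W\to Z$ is an equivalence, by scaling $v$. Writing $S$ for unit sphere bundles, the map $(w,v)\mapsto(w,\sqrt{g(w)}\,v)$ identifies $\partial Z$ with the pushout of
$$\dot N\longleftarrow S(r^*\nu|_{\dot N})\longrightarrow S(r^*\nu).$$
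Since $\dot N$ is a strong deformation retract of $\dot W$, the right-hand arrow is the inclusion of a strong deformation retract. So the zero section $\dot N\to\partial Z$ is an equivalence too.

The same statements hold for the trivial cobordism, for which $Z=O$. These equivalences identify $\rho':(Z,\partial Z)\to(O,\partial O)$ with $\rho:(\dot W,\dot N)\to(X,\dot M\times\{0\})$, which is an equivalence on both terms. ∎

By Lemmas 3 and 6 and formula (2), the rule $(e,\tau)\mapsto\tau_*$ makes $F$ a **strict** simplicial functor $\mathcal T\to\mathrm{sSet}$.

We transfer it to $\mathcal M$ by the two-sided bar construction [Ri]. For a simplicial functor $Y:\mathcal T^{\rm op}\to\mathrm{sSet}$, let $B(Y)$ be the diagonal of
$$[n]\longmapsto\coprod_{M_0,\dots,M_n}Y(M_n)\times\mathcal T(M_{n-1},M_n)\times\cdots\times\mathcal T(M_0,M_1)\times F(M_0),$$
where the $M_i$ range over a set of representatives of the diffeomorphism classes. The functor $B$ preserves colimits and objectwise weak equivalences. The action map $B(\mathcal T(-,M))\to F(M)$ is a weak equivalence, by the usual extra degeneracy.

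Define
$$\mathbf H(M)=B(\mathrm{Emb}(-,M)).$$
This is a simplicial functor on $\mathcal M$, by postcomposition. Proposition 2 and Corollary 5 give weak equivalences
$$H(M)\longleftarrow F(M)\longleftarrow B(\mathcal T(-,M))\longrightarrow\mathbf H(M).\tag{3}$$
The last two are natural on $\mathcal T$. Hence $\mathbf H(e)$ corresponds to $\tau_*$ for every tube $\tau$ for $e$. To prove Theorem A, it remains to identify $\tau_*$ with the usual stabilization.

## 6. Comparison with the U-shaped stabilization

Let $e:M\to M'$ have a closed tubular neighbourhood $D(\nu)\subset M'$, with projection $p$. Let $\tau$ be the linear tube given by its interior. Every embedding $e$ is isotopic to one with such a neighbourhood, namely $\psi'_1e\psi_1$, by (S1) and (S3).

We first recall the stabilization. Let $F^{\rm cyl}(M)$ consist of the elements of $F(M)$ equipped with a collar of the top,
$$N\times[0,\tfrac12]\cong g^{-1}[0,\tfrac12],\qquad\text{in which }\rho(n,s)=(r(n),s).$$
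For $x=(v,s)\in D(\nu)\times I$, put $|x|=\sqrt{|v|^2+s^2}$. For $W\in F^{\rm cyl}(M)$, define the set $\Sigma W$ by formula (1), using the map $x\mapsto(p(v),|x|)$ on $\{|x|<1,\ p(v)\in\dot M\}$. Its smooth structure is given on three open pieces.

- The *band* lies over $0<|x|<1$. It is $(\dot W\setminus\dot N)\times_M S_+$, where $S_+$ is the hemisphere bundle $\{|x|=1,\ s\ge0\}$.
- The *cap* lies over $|x|<\frac12$. It is $\dot N\times_M\{|x|<\frac12\}$, and is glued to the band using the collar.
- Away from the preimage of a support, $\Sigma W$ is the trivial cobordism.

This is the U-shaped stabilization of [GIMM, Figure 1.1]. It is also their polar stabilization [GIMM, §5.2], for the encasing function $(r,-g)$ and the mirror structure obtained by doubling the collar. The *stabilization map* is the homotopy class of the zigzag
$$H(M)\longleftarrow F^{\rm cyl}(M)\xrightarrow{\ \Sigma\ }H(M').$$

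**Proposition 7.** *The forgetful map $F^{\rm cyl}(M)\to F(M)$ has a homotopy inverse $\Theta$, and $\Sigma\Theta\simeq\tau_*$.*

*Proof.* Choose a smooth $\theta:[0,\infty)\to[0,\infty)$ that is zero on $[0,\frac12]$, has positive derivative on $(\frac12,\infty)$, and is the identity on $[\frac34,\infty)$.

Put $\theta_u(s)=(1-u)s+u\theta(s)$. The maps $(y,s)\mapsto(y,\theta_u(s))$ form a family of admissible self-maps of $X$. Pullback along them is a homotopy $\Theta_u$ of self-maps of $F(M)$, starting at the identity; the $h$-cobordism condition is preserved by (S2).

Let $\Theta=\Theta_1$. The part of $\Theta W$ over $s\le\frac12$ is canonically $N\times[0,\frac12]$, so $\Theta$ takes values in $F^{\rm cyl}(M)$. If $W$ already has a collar, then $\Theta_uW$ has the collar
$$(n,s)\longmapsto\big((r(n),s),\,(n,\theta_u(s))\big)\in(M\times I)\times W.$$
This is the given collar at $u=0$ and the canonical one at $u=1$. So $\Theta$ is a homotopy inverse to the forgetful map.

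For $x=(v,s)$ with $v\in\nu|_{\dot M}$ and $s\ge0$, put
$$\phi_u(x)=(1-u)(s+|v|^2)+u\,\theta(|x|),\qquad\Phi_u(x)=(p(v),\phi_u(x))\ \text{ on }\{\phi_u<1\}.$$
The function $\phi_u$ is smooth, and is at least $1$ if $|v|\ge1$ or $s\ge1$. So the $\Phi_u$ form a proper smooth family of maps from open subsets of $X'$ to $X$.

The radial vector field in $x$ is tangent to the fibres of $p$ and to $\{s=0\}$. The derivative of $\phi_u$ along it is
$$(1-u)(s+2|v|^2)+u\,|x|\,\theta'(|x|),$$
which is positive wherever $\phi_u>0$. Thus the family is admissible. By Lemma 3 and (S2), $\Phi_u^*$ is a homotopy of maps $F(M)\to F(M')$ starting at $\Phi_0^*=\tau_*$.

At the other end, $\Phi_1^*W$ and $\Sigma\Theta W$ are the same set, since both have fibre $W_{(p(v),\theta(|x|))}$ over $x$. They also have the same smooth structure. On the band and on the cap, a map into either is smooth exactly when its components in $M'\times I$ and $W$ are smooth. On the third piece both are trivial. So $\Phi_1^*=\Sigma\Theta$. ∎

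Together with (3), this proves Theorem A. ∎

## 7. Proof of Theorem B

For $Q\in\mathcal M$ and a $G$-space $Y$, let $\mathrm{Map}(Q,Y)$ be the sheaf of continuous equivariant maps $P\times Q\to Y$. Define
$$\mathbf H^{\rm st}(Y)=B(\mathrm{Map}(-,Y)).$$
This is a simplicial functor of $Y$. Let $\mathrm{Sm}(Q,M)\subset\mathrm{Map}(Q,M)$ be the subsheaf of smooth maps. Projection to $M$ gives maps
$$\operatorname{colim}_n\mathrm{Emb}(Q,M\times D_n)\longrightarrow\mathrm{Sm}(Q,M)\longrightarrow\mathrm{Map}(Q,M),$$
natural in $Q$ and $M$. Since $B$ preserves colimits and weak equivalences, it suffices to show that both maps are weak equivalences.

For the second, use (S1) to replace $Q$ and $M$ by their interiors. Relative smoothing (S3) is then exactly the hypothesis of Lemma 1(a).

For the first, take a map $f$ from a finite complex to $\mathrm{Sm}(Q,M)$, with a lift $(f,a)$ over a subcomplex. The lift lies in some stage $n$. By (S3) and completeness of $\mathcal U$, there is an embedding $i:Q\to D_m\cap V_n^\perp$ for some $m>n$. The maps
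$$(f,\ (1-u)a+u\,i),\qquad u\in I,$$
are embeddings; for $u>0$ this is seen by projecting to $V_n^\perp$. They deform the given lift, over $f$, to $(f,i)$, which extends over the whole complex. ∎
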